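\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\im}{im}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[The sharp range of the AFL normal form]{The sharp range of the normal form for
Alon--Frankl--Lov\'asz colourings}
\author{Claude}
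\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By the Alon--Frankl--Lov\'asz theorem, a $q$-coloured complete $r$-uniform
hypergraph with no monochromatic matching of size $m$ has $(r+q-1)m-q-D$
vertices for some $D\ge0$. Kan, Lu and Yuan gave a normal form for these
colourings when $D\le r+q-2$ and $m$ exceeds an unspecified function of $r$
and $q$. We prove that the normal form holds whenever
$m>\max\{r-1,8\}(D+1)$. For $q\ge3$ and $r\ge9$ this range is exactly best
possible, for every $D$. When $D=0$ we obtain a rigidity theorem for all
$m\ge3$, and the exact range for all $r\ge3$ and $q\ge2$. We also prove
stability with an optimal linear dependence, valid for every number of
vertices. The proofs use topology and exchange arguments in place of
regularity.
\end{abstract}
\maketitle

\section{Introduction}

How many disjoint edges of one colour must a coloured complete hypergraph
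contain, and which colourings contain the fewest? Alon, Frankl and
Lov\'asz~\cite{AFL} answered the first question, extending the theorem of
Cockayne and Lorimer~\cite{CL} on graphs and Lov\'asz's proof of Kneser's
conjecture~\cite{Lovasz}. The second was raised by Gishboliner, Glock,
Michaeli and Sgueglia~\cite[Section~4]{GGMS}. Kan, Lu and Yuan~\cite{KLY}
answered it for hypergraphs of sufficiently large order. Our aim is to find
where their answer begins to be true.

Let $r,q\ge2$, put $L=r+q-1$, and let $\chi\colon\binom Vr\to[q]$ be a
colouring, where $n=|V|\ge r$. Members of $\binom Vr$ are \emph{edges}. An
\emph{$a$-matching} is a set $M$ of $a$ disjoint edges, and $V(M)$ is their
union. A set $U\subseteq V$ is \emph{$a$-free} if it contains no
monochromatic $a$-matching. The Alon--Frankl--Lov\'asz theorem says that,
for every $a\ge1$,
\begin{equation}\label{eq:AFL}
 U\text{ is $a$-free}\quad\Longrightarrow\quad |U|\le La-q.
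\end{equation}
We call $La-q-|U|$ the \emph{slack} of an $a$-free set $U$. We study
colourings in which $V$ is $m$-free, where $m\ge2$, and we write
\[
 n=Lm-q-D,\qquad K=\max\{r-1,8\}.
\]
These are the proper $q$-colourings of the Kneser hypergraph whose
hyperedges are the $m$-matchings. Its chromatic number equals $q$ exactly
when $0\le D\le m-2$.

By~\eqref{eq:AFL}, every colouring has a monochromatic matching of size
$k=\lfloor(n+q-1)/L\rfloor$. It is \emph{extremal} if it has no larger one.
This is the case $m=k+1$, or equivalently $0\le D\le L-1$.

\subsection{Threshold colourings and the normal form}
Let $\cC$ be the set of vectors $c\in\mathbb Z_{>0}^q$ with sum $L$. Given
$c\in\cC$ and a partition $V=V_1\sqcup\dots\sqcup V_q$, colour $i$ is
\emph{eligible} for $e$ if $|e\cap V_i|\ge c_i$. Since
$\sum_i(c_i-1)=r-1$, every edge has an eligible colour. If
$|V_i|\le c_im-1$ for all $i$, then any assignment of eligible colours is
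$m$-free. These \emph{threshold colourings} appear in~\cite{GGMS}. We write
$\cE(V)$ for the set of them with $m=k+1$. The following wider class was
introduced in~\cite{KLY}.

\begin{definition}
A colouring has \emph{normal form} if there are $c\in\cC$ and a partition
$V=W_1\sqcup\dots\sqcup W_q$ such that, for every $i$ and every matching
$M$ of colour $i$, including the empty one,
\begin{equation}\label{eq:budget}
 \sum_{e\in M}\bigl(c_i-|e\cap W_i|\bigr)\le s_i:=c_im-1-|W_i|.
\end{equation}
\end{definition}

The summand is the \emph{deficit} of $e$. Only edges of positive deficit
need to be tested, and the $s_i$ are nonnegative with sum $D$. In
particular, for $D=0$ the colourings in normal form are just the threshold
colourings. An equivalent form of~\eqref{eq:budget} is
\begin{equation}\label{eq:uncovered}
 |W_i\setminus V(M)|<c_i(m-|M|),
\end{equation}
which shows that a colouring in normal form is $m$-free.

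\subsection{The results}
The main theorem of~\cite{KLY} states that every extremal colouring has
normal form once $n\ge n_{\mathrm{ex}}(r,q)$. Its proof gives no value for
$n_{\mathrm{ex}}$. We prove the following.

\begin{theorem}[Range of the normal form]\label{thm:main}
Let $r,q,m\ge2$, $D\ge0$ and $n=Lm-q-D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m>K(D+1)$, then every $m$-free colouring has normal form.
\item If $r,q\ge3$ and $D+2\le m\le(r-1)(D+1)$, then some $m$-free
colouring does not have normal form.
\end{enumerate}
\end{theorem}

Thus, for $q\ge3$ and $r\ge9$, the normal form describes all optimal
colourings of a $q$-chromatic Kneser hypergraph if and only if
$m>(r-1)(D+1)$. The condition does not involve $q$, and it allows $D$ to be
linear in $m$.

\begin{corollary}\label{cor:nex}
The least admissible value of $n_{\mathrm{ex}}(r,q)$ is at most
$KL^2-L-q+2$. For $q\ge3$ and $r\ge9$ it equals
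\[
 (r-1)(r+q-1)^2-r-2q+3 .
\]
\end{corollary}

At the critical order $D=0$, rigidity starts at $m=3$, however large $r$
and $q$ are.

\begin{theorem}[The critical order]\label{thm:critical}
Let $m\ge3$ and $n=Lm-q$, and let $\chi$ be $m$-free. There are $c\in\cC$
and a partition of $V$ with $|W_i|=c_im-1$ such that $\chi(e)$ is eligible
for every edge $e$ satisfying
\begin{equation}\label{eq:central}
 |e\cap W_l|\le c_l+m-2\qquad(l\in[q]).
\end{equation}
If $q=2$ or $m\ge r$, then $\chi$ is a threshold colouring.
\end{theorem}

For $r\ge3$ the last assertion is best possible. When $q\ge3$ it fails for
$2\le m<r$, by Theorem~\ref{thm:main}(b). When $q=m=2$ there are
$2^{\binom{2r}r/2}$ colourings that are $2$-free, but at most $2^{2r}$
threshold colourings.

Finally, let $\dist(\chi,\cE(V))$ be the least number of edges that must be
recoloured to reach $\cE(V)$. It was shown in~\cite{KLY} that this is
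$o(n^r)$ if all monochromatic matchings have size at most $k+o(n)$.

\begin{theorem}[Linear stability]\label{thm:stability}
For every $n\ge r$, a colouring whose largest monochromatic matching has
size $k+s$ satisfies
\[
 \dist(\chi,\cE(V))\le4L^2(s+1)\binom{n-1}{r-1}.
\]
Whenever $s\ge0$ and $r(k+s)\le n$, some such colouring has distance at
least $s\binom{n-k-s}{r-1}$.
\end{theorem}

Two things remain open. For $D\ge1$ we do not determine the exact range of
the normal form when $q=2$ or $r\le8$; for $q\ge3$ and $3\le r\le8$ our
bounds on $m$ differ by a factor of at most four. Also, we do not classify
the colourings in the range of Theorem~\ref{thm:main}(b).

\subsection{Related work and proof strategy}
For graphs, Xu, Yang and Zhang~\cite{XYZ} described the critical
colourings. For $m=2$, optimal colourings are flexible; Kiselev and
Kupavskii~\cite{KK} studied when one colour class must be a star. The
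proofs in~\cite{KLY} develop the regularity and duality method of Liu,
Turevskii, Wang and Yan~\cite{LTWY}. Extensions of~\eqref{eq:AFL} to
incomplete hosts are given in~\cite{GGMS,LTWY} and by Keevash and
Michaeli~\cite{KM}. These hypergraph results take $n$ large in terms of $r$
and $q$.

We work instead with small sets that contain edges of all colours. Such
gadgets are discussed in~\cite{GGMS}, where it is observed that they need
not exist in a general colouring. Section~\ref{sec:stars} shows that they
do exist when the slack is small. For $m=2$ and $D=0$ this goes back to
Chen's alternative Kneser colouring theorem~\cite{Chen}, whose proof by
Fan's lemma~\cite{Fan} was simplified by Chang, Liu and Zhu~\cite{CLZ}. We
also borrow the reduction to primes from~\cite{AFL}, equivariant chain maps
from Ziegler~\cite{Ziegler}, and labelling by alternation
from~\cite{Ziegler,Meunier,AH}. See Matou\v sek~\cite{Matousek} for the
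topological background.

In Section~\ref{sec:critical}, two gadgets that disagree about a vertex are
merged into a gadget too small to be compatible with~\eqref{eq:AFL}. This
produces the partition and the vector $c$. For $D>0$ there can be up to $D$
disagreements, and Section~\ref{sec:normal} isolates them. As
in~\cite{LTWY,KLY}, the budgets~\eqref{eq:budget} come from completing a
small matching. We place the exceptional vertices by an augmentation
argument, which loses nothing in the decisive count.
Section~\ref{sec:sharp} contains the examples and the deduction of
stability.

We write $X+v$ and $X-v$ for adding and removing a vertex, $\one$ for the
all-ones vector, and $\ee_i$ for a coordinate vector. Vectors are compared
coordinatewise.

\section{Rainbow stars in near-critical colourings}\label{sec:stars}

A set $G$ is an \emph{$a$-gadget} if it contains an $a$-matching of every
colour. Its \emph{saving} is $aL-|G|$. Under disjoint unions of gadgets,
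both $a$ and the saving add. If $U$ is $m$-free with slack $D$, and
$G\subseteq U$ is an $a$-gadget with saving $d$ and $a<m$, then
\begin{equation}\label{eq:remove}
 U\setminus G\text{ is $(m-a)$-free with slack $D-d$, and hence }d\le D.
\end{equation}
A $1$-gadget or $2$-gadget with saving one is \emph{cheap}. A set with no
cheap subset is \emph{lean}. By~\eqref{eq:remove}, if $m>2(D+1)$ then $U$
does not contain $D+1$ disjoint cheap sets.

A \emph{rainbow star} $(S,T)$ consists of an $(r-1)$-set $S$, its
\emph{centre}, and a set $T=\{x_1,\dots,x_q\}$ of \emph{petals} outside
$S$, with $\chi(S+x_i)=i$ for all $i$. The set $S\cup T$ is a $1$-gadget
with saving zero. We call it a \emph{block}. A block may carry several
rainbow stars, and their centres are the \emph{centres} of the block.

\begin{lemma}\label{lem:block}
Let $G$ be a lean set of size $L$, and let $F_i(G)$ be the set of $v\in G$
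such that $G-v$ has no edge of colour $i$. These sets cover $G$. They are
all nonempty if and only if $G$ is a block. In that case they partition
$G$, and the petal sets of the rainbow stars on $G$ are exactly their
transversals.
\end{lemma}

\begin{proof}
The sets cover $G$ because no $G-v$ is a $1$-gadget. The $i$th petal of a
rainbow star on $G$ lies in $F_i(G)$, since deleting it leaves all other
colours. Conversely, choose any $x_i\in F_i(G)$ for each $i$. If two of them
coincided, an edge of $G$ would avoid them all and could have no colour. So
they are distinct. With $S=G\setminus\{x_1,\dots,x_q\}$, the edge $S+x_i$
can only have colour $i$.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
A lean $m$-free set $U$ with slack $D$ contains a rainbow star if
$m\ge2D+2$.
\end{lemma}

\begin{proof}
Suppose that $U$ contains no rainbow star.

\step{Step 1: reduction to a prime.}
Let $p$ be a prime factor of $m$, and put
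\[
 N=(L-1)p-q+2=(r-1)p+(q-1)(p-1)+1 .
\]
We will show that every $N$-subset of $U$ contains a monochromatic
$p$-matching. Give each $N$-set the colour of such a matching, and
apply~\eqref{eq:AFL} in uniformity $N$ with $a=m/p$. This produces a
monochromatic $m$-matching in the original colouring provided that
\[
 |U|\ge(N+q-1)m/p-q+1=Lm-q+1-m(1-1/p).
\]
The inequality holds since $D+1\le m/2$, so we obtain a contradiction. It
remains to rule out a $p$-free set $\Omega\subseteq U$ of size $N$.

\step{Step 2: a chain map.}
For $X\subseteq\Omega$, let $\col X$ be the set of colours of edges in $X$.
Let $\Gamma(X)$ be the simplicial complex with faces $P\sqcup I$, where
\[
 P\subseteq X,\quad |P|\le r-1,\qquad I\subseteq\col X,\quad I\ne[q].
\]
Its faces have at most $L-1$ vertices. We use augmented chains over
$\mathbb F_p$. By induction on $|X|$, we construct a chain map $\phi$ from
the simplex on $\Omega$ to $\Gamma(\Omega)$ with $\phi(X)$ supported in
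$\Gamma(X)$.

Put $\phi(X)=X$ for $|X|\le r-1$. For larger $X$, we must show that the
cycle $\phi(\partial X)$ bounds in $\Gamma(X)$. If $\col X\ne[q]$, then
$\Gamma(X)$ is a cone. If $\col X=[q]$, then $|X|\ge L$ by leanness. For
$|X|>L$ the cycle is zero for reasons of dimension. For $|X|=L$,
Lemma~\ref{lem:block} gives an $i$ with $F_i(X)=\varnothing$. Every $X-v$
then misses a colour other than $i$. Hence the cycle lies in the star of
the vertex $i$ in $\Gamma(X)$, and it bounds there.

\step{Step 3: passing to joins.}
Let $E$ be the complex of tuples $(X_1,\dots,X_p)$ of disjoint subsets of
$\Omega$. It is the join of $N$ sets of $p$ points, so it is
$(N-2)$-connected. The rule
$X_1*\dots*X_p\mapsto\phi(X_1)*\dots*\phi(X_p)$ defines a chain map that
commutes with the cyclic action of $\mathbb Z_p$. It takes values in
$Y_1*Y_2$, defined as follows. The faces of $Y_1$ are the $p$-tuples of
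disjoint subsets of $\Omega$ of size at most $r-1$. The faces of $Y_2$ are
the $p$-tuples of proper subsets of $[q]$ with empty common intersection.
The intersection is empty because $\Omega$ is $p$-free.

The action on $Y_1$ is free, and $\dim Y_1\le(r-1)p-1$. A point of $Y_2$ is
a tuple $(y_1,\dots,y_p)$ of vectors in $\mathbb R^q$ that are not all
equal and that each have minimum coordinate zero. Their images in
$\mathbb R^q/\mathbb R\one$ are therefore not all equal either. Projecting
away from the diagonal maps $Y_2$ equivariantly to a free
$\mathbb Z_p$-sphere of dimension $(q-1)(p-1)-1$. By equivariant simplicial
approximation, we obtain an equivariant, augmentation-preserving chain map
from $E$ to a free $\mathbb Z_p$-complex of dimension at most $N-2$.

\step{Step 4: no such map exists.}
This is the standard argument for Dold's theorem. Let $g$ generate
$\mathbb Z_p$. Put $\theta_h=1-g$ for odd $h$ and
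$\theta_h=1+g+\dots+g^{p-1}$ for even $h$. On a free module,
$\ker\theta_h=\im\theta_{h-1}$. Starting from a vertex $\alpha_0$ of $E$,
connectivity gives $h$-chains $\alpha_h$ with
$\partial\alpha_h=\theta_h\alpha_{h-1}$ for $1\le h\le N-1$. Let $\beta_h$
be their images, so that $\beta_{N-1}=0$.

If $\beta_h=\partial\gamma+\theta_h\gamma'$, then
$\theta_h(\beta_{h-1}-\partial\gamma')=0$, so
$\beta_{h-1}\in\im\partial+\im\theta_{h-1}$. By descending induction,
$\beta_0\in\im\partial+\im\theta_0$. Thus $\beta_0$ has augmentation zero
in $\mathbb F_p$, whereas $\alpha_0$ has augmentation one.
\end{proof}

For $m=2$ we need control over the position of the centre.

\begin{lemma}[Interlacing]\label{lem:interlace}
Let $X$ be a lean, $2$-free, linearly ordered set of size $2r+q-2$. Then
$X=S\sqcup S'\sqcup T$, where $(S,T)$ and $(S',T)$ are rainbow stars and
the elements of $S$ and $S'$ alternate in the order.
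\end{lemma}

\begin{proof}
Put $N=|X|$. We label the pairs $(P,Q)$ of disjoint subsets of $X$, not
both empty. If $|P|,|Q|\le r-1$, the label is $\pm a$, where $a$ is the
length of a longest increasing sequence alternating between $P$ and $Q$.
The sign is positive when $\min(P\cup Q)\in P$. Otherwise, let $i$ be the
largest colour of an edge inside $P$ or inside $Q$. It occurs on only one
side. The label is then $\pm(2r-2+i)$, positive when that side is $P$.

Interchanging $P$ and $Q$ negates the label, and nested pairs never have
opposite labels. We thus have an antipodal simplicial map from the
barycentric subdivision of the boundary of the $N$-dimensional
cross-polytope to that boundary. By Borsuk's theorem its degree is odd. So
an odd number of maximal chains of pairs carry the labels $+1,\dots,+N$.

In such a chain, the first $2r-2$ members carry the labels up to $2r-2$.
The last of these is therefore a pair $(S,S')$ of alternating $(r-1)$-sets.
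The final member $(P,Q)$ has all colours in $P$, so $|P|\ge L$ and $Q=S'$.
Fix the first $2r-2$ members so that the number of completions is odd, and
put $T=X\setminus(S\cup S')$.

Label each nonempty $T'\subseteq T$ by the largest colour in $S\cup T'$.
The barycentric subdivision of the simplex on $T$ then has an odd number of
fully labelled facets. For each $i$, the usual double count in Sperner's
lemma gives a boundary face with label set $[q]\setminus\{i\}$. Hence, for
some $x\in T$, the set $(S\cup T)-x$ contains all colours other than $i$,
and so $x\in F_i(S\cup T)$. By Lemma~\ref{lem:block}, $(S,T)$ is a rainbow
star. Since $X$ is $2$-free, $\chi(S'+x_i)\ne\chi(S+x_j)=j$ for all
$j\ne i$. Thus $(S',T)$ is a rainbow star too.
\end{proof}

\section{Rigidity at the critical order}\label{sec:critical}

Given a partition $U=U_1\sqcup\dots\sqcup U_q$, the vertices of $U_i$ have
\emph{type} $i$. The \emph{profile} of $X\subseteq U$ is
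$(|X\cap U_1|,\dots,|X\cap U_q|)$. For $c\in\cC$, put
$p^{(i)}=c-\one+\ee_i$. We call $U$ \emph{clean} for $c$ if, for each $i$,
all its edges of profile $p^{(i)}$ have colour $i$. A clean set of profile
at least $ap^{(i)}$ contains an $a$-matching of colour $i$.

\subsection{Recovering the partition}

\begin{lemma}\label{lem:agree}
If $(S,T)$ and $(S',T')$ are disjoint rainbow stars in a lean set $U$, then
$\chi(S+y)=\chi(S'+y)$ for every $y\in U\setminus(S\cup S')$.
\end{lemma}

\begin{proof}
Suppose that the two colours are $i\ne j$. Make $y$ the $i$th petal of the
first star and the $j$th petal of the second. The resulting stars meet only
in $y$, which they use for different colours. Their union is a $2$-gadget
of size $2L-1$, so it is cheap.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let a lean set $U$ contain pairwise disjoint sets $S_1,\dots,S_t$ and
$X_1,\dots,X_q$, where $t\ge3$, $|S_a|=r-1$ and $|X_i|\ge2$. Suppose that
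$\chi(S_a+x)=i$ for all $a$, $i$ and $x\in X_i$. Then there are $c\in\cC$
and a partition of $U$ such that $U$ is clean, $X_i\subseteq U_i$, and
$S_1\cup\dots\cup S_t$ has profile $t(c-\one)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the types.}
Say that a block \emph{induces} $\tau\colon U\to[q]$ if $\chi(S+y)=\tau(y)$
for each of its centres $S$ and each $y\in U\setminus S$. By
Lemma~\ref{lem:block}, any vertex is avoided by some centre of a given
block. So a block induces at most one function. By Lemma~\ref{lem:agree},
any two disjoint blocks induce a common function.

Fix disjoint transversals $T,T'$ of $X_1,\dots,X_q$. Let $\tau$ be induced
by $S_1\cup T$ and $S_2\cup T'$, and put $U_i=\tau^{-1}(i)\supseteq X_i$.
Call an $(r-1)$-set $S$ \emph{good} if $\chi(S+y)=\tau(y)$ for all
$y\in U\setminus S$. Every block disjoint from one that induces $\tau$ also
induces $\tau$, so all the $S_a$ are good. Moreover, two disjoint rainbow
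stars with good centres induce $\tau$, since each vertex lies outside one
of the two centres.

\step{Step 2: exchanging vertices.}
Let $G,G'$ be disjoint blocks inducing $\tau$, and let $\pi$ transpose two
vertices of the same type. We claim that $\pi G,\pi G'$ are again blocks
inducing $\tau$. This is clear if one of the blocks contains both vertices.
Otherwise, choose centres of $G$ and $G'$ avoiding both vertices. These
centres are good, and $\pi$ preserves the types of the petals. So $\pi G$
and $\pi G'$ carry rainbow stars with the same good centres, proving the
claim.

The claim extends to all type-preserving permutations. A block $G$ inducing
$\tau$ has $F_i(G)=G\cap U_i$, so these permutations send centres to
centres. Consequently every set with the same profile as a centre of $G$ or
$G'$ is good. Call a profile \emph{good} if all sets with that profile are
good. Each $S_a$ has a good profile.

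\step{Step 3: equalizing the profiles.}
Repartition $S_1\cup\dots\cup S_t$ into $t$ sets with good profiles
$b_1,\dots,b_t$ so as to minimize $\sum_a\|b_a\|_2^2$, and call the new
sets $S_a$ again. Suppose that $b_1\ne b_2$, and put $X=S_1\cup S_2\cup T$.
If $X$ had a $2$-matching of colour $i$, then adding the $q-1$ vertices of
$T'\setminus U_i$ would give a cheap set. Hence $X$ is $2$-free.

Order $X$ so that each type is an interval, and apply
Lemma~\ref{lem:interlace} to get $X=S\sqcup S'\sqcup T''$. Both resulting
stars are disjoint from $S_3\cup T'$, which induces $\tau$. So $S$ and $S'$
have good profiles $b$ and $b'$, and $T''$ has profile $\one$. Thus
$b+b'=b_1+b_2$, and alternation gives $\|b-b'\|_\infty\le1$.

If $b_i>b'_i$ for some $i$, the profile $b+b'+\one$ of $X$ is at least
$2(b'+\ee_i)$. Then $X$ has a $2$-matching of colour $i$, which is
impossible. Hence $b=b'=(b_1+b_2)/2$. Splitting $S_1\cup S_2$ into two sets
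of this good profile lowers the sum of squares, a contradiction. All the
$b_a$ are therefore equal, and $c=b_1+\one$ is as required.
\end{proof}

\subsection{Proof of the critical case}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Since $D=0$ and $m\ge3$, the set $V$ is lean. Repeated use of
Lemma~\ref{lem:exist} and~\eqref{eq:remove} gives $m-1$ disjoint rainbow
stars. Let $S_1,\dots,S_{m-1}$ be their centres, $X_i$ the set of their
$i$th petals, and $S_m$ the set of the remaining $r-1$ vertices.

Let $x\in X_i$. Lemma~\ref{lem:agree} gives $\chi(S_a+x)=i$ for $a<m$. Also
$\chi(S_m+x)=i$, since an edge $S_m+x$ of colour $j\ne i$ would extend the
colour-$j$ edges of the stars to an $m$-matching. By Lemma~\ref{lem:rigid},
$V$ has a clean partition with $|W_i|=m(c_i-1)+m-1=c_im-1$.

Suppose that $e$ has colour $i$, has positive deficit, and
satisfies~\eqref{eq:central}. Then $V\setminus e$ has profile at least
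$(m-1)p^{(i)}$, so $e$ extends to an $m$-matching of colour $i$. This
contradiction proves the first assertion. If $m\ge r$, every edge
satisfies~\eqref{eq:central}: use $|e|=r$ when $c_l\ge2$, and $|W_l|=m-1$
when $c_l=1$.

Finally let $q=2$. Suppose that some edge has positive deficit in its
colour, and choose such an edge $e$ with the least deficit $\delta$, say in
colour $1$. Cleanness gives $\delta\ge2$. The set $V\setminus e$ has
$r(m-1)+m-2$ vertices, of which $c_1(m-1)+\delta-1$ lie in $W_1$. Discard
$m-2$ of them, taking exactly $\min\{m-2,\delta-1\}\ge1$ from $W_1$. Split
the rest into $m-1$ edges, each with between $c_1$ and $c_1+\delta-2$
vertices in $W_1$. In colour $2$ these edges would have deficit between $1$
and $\delta-1$. So they all have colour $1$, and with $e$ they form an
$m$-matching, a contradiction.
\end{proof}

\section{From rigidity to the exact normal form}\label{sec:normal}

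We now prove Theorem~\ref{thm:main}(a). Theorem~\ref{thm:critical} covers
$D=0$, so assume that $D\ge1$. Let $V$ be $m$-free, and put
\[
 \Delta=D+1,\qquad t=m-2D-1\ge(K-2)\Delta+2 .
\]

\subsection{A clean set and its layers}
Remove a maximal family of disjoint cheap sets from $V$. There are at most
$D$ of them. By~\eqref{eq:remove}, what remains is lean and $m_0$-free with
some slack $D_0$, where $m_0-2D_0\ge m-2D$. Repeated use of
Lemma~\ref{lem:exist} finds $t$ disjoint rainbow stars in it. By
Lemmas~\ref{lem:agree} and~\ref{lem:rigid}, their union $R$ is clean with
profile $tc$, for some $c\in\cC$. We fix this $c$, and call a set of
profile $c-\one$ a \emph{kernel}.

\begin{lemma}[Layers]\label{lem:layers}
There are a set $Z=\{z_1,\dots,z_\sigma\}\subseteq V\setminus R$ with
$\sigma\le D$, a partition of $A=V\setminus Z$ into types $A_1,\dots,A_q$
extending the types on $R$, and a partition
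$A=U\sqcup B_1\sqcup\dots\sqcup B_\sigma$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $U$ and each set $(R\cap U)\cup B_h$ are clean.
\item $|B_h\cap A_l|\le\max\{2c_l-2,1\}$ for all $h$ and $l$.
\item There are disjoint sets $G_h$ with $B_h\subseteq G_h\subseteq A$, of
profile at most $2c$, such that each $G_h+z_h$ is a cheap $2$-gadget.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: obstructions to adding a vertex.}
Let $U$ be clean with profile at least $3c$, and suppose that no choice of
type for $z\notin U$ makes $U+z$ clean. We find colours $j,j'$, possibly
equal, and a set $B\subseteq U$ that satisfies the bound in~(ii) and has
profile at most $w=2c-\ee_j-\ee_{j'}$, such that
\begin{equation}\label{eq:obstruction}
 G+z\text{ is a cheap $2$-gadget whenever }B\subseteq G\subseteq U
 \text{ and $G$ has profile }w.
\end{equation}
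Any such $G+z$ has size $2L-1$. It has a $2$-matching in each colour
$l\notin\{j,j'\}$ because $w\ge2p^{(l)}$. Only $j$ and $j'$ need attention.

Suppose first that $\chi(S+z)$ is not the same for all kernels
$S\subseteq U$. Any two kernels are disjoint from a third, so there are
disjoint kernels $S,S'$ with $\chi(S+z)=j\ne j'=\chi(S'+z)$. Take
$B=S\cup S'$. In colour $j$ use $S+z$, and $S'$ with the vertex of type $j$
in $G\setminus B$. Colour $j'$ is symmetric.

Now suppose that $\chi(S+z)=j$ for all kernels $S\subseteq U$, and give $z$
type $j$. Some edge $e\ni z$ in $U+z$ has a profile $p^{(i)}$ and a colour
$j'\ne i$. Here $i\ne j$, since $e-z$ is not a kernel. Take $B=e-z$, which
satisfies the required bounds. The profile of $G\setminus B$ is
$c+\one-\ee_{j'}-\ee_i\ge p^{(j')}$, so $e$ extends to a $2$-matching of
colour $j'$. If $j\ne j'$, then $w\ge(c-\one)+p^{(j)}$. This gives a
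$2$-matching of colour $j$ with one edge through $z$.

\step{Step 2: growing the clean set.}
Start with $U=R$ and examine the vertices of $V\setminus R$ in turn. If the
current vertex can be given a type that keeps $U$ clean, add it to $U$. At
the $h$th failure, call the vertex $z_h$, take $B_h$ from Step~1, and
delete $B_h$ from $U$. The vertices of $B_h$ keep their types. Stop when
all vertices have been examined or after $D+1$ failures. Step~1 always
applies, since $t-2D\ge3$.

Let $\sigma$ be the number of failures. The final set $R\cap U$ was
contained in $U$ at every stage. Since $t\ge2\sigma$, we can use it to
extend the $B_h$ to disjoint sets $G_h$ with the profiles required
in~\eqref{eq:obstruction}. This gives $\sigma$ disjoint cheap sets, so
$\sigma\le D$ and every vertex was examined. Properties (i)--(iii) follow
from the construction.
\end{proof}

\subsection{The sizes of the types}

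\begin{lemma}\label{lem:sizes}
For every $j$, we have $c_jm-1-2D\le|A_j|\le c_jm-1$.
\end{lemma}

\begin{proof}
The numbers $c_jm-1-|A_j|$ have sum $D+\sigma\le2D$, so it suffices to
prove the upper bounds. Put
\[
 V'=A\setminus\bigcup_hG_h,\qquad m'=m-2\sigma,\qquad t'=t-2\sigma,\qquad
 d=\Delta-\sigma,\qquad u=m'-t'=2D+1 .
\]
The set $V'\subseteq U$ is clean and has profile at least $t'c$.
By~\eqref{eq:remove}, it is $m'$-free with slack $d-1$. We claim that
$|V'\cap A_l|\ge(c_l-1)m'$ for every $l$. Given this, cleanness forces
$|V'\cap A_j|\le c_jm'-1$, and the sets $G_h$ add at most $2c_j\sigma$
vertices of type $j$.

Suppose that the claim fails for $l$. Consider any $G\subseteq V'$ of
profile $t'c-d\ee_l$. Since $d\le t'$, it has a $t'$-matching in every
colour other than $l$. Its complement in $V'$ has $Lu-q+1$ vertices, so it
contains a monochromatic $u$-matching. As $V'$ is $m'$-free, this matching
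has colour $l$, and $G$ has no $t'$-matching of colour $l$.

Take one such $G$, with a colour-$l$ $u$-matching $M$ in its complement.
The complement has fewer than $c_lu-m'+d$ vertices of type $l$, so
\[
 \sum_{e\in M}\bigl(c_l-|e\cap A_l|\bigr)>m'-d\ge m-2\Delta>3u .
\]
Let $M'$ consist of the $\mu=\lceil d/3\rceil$ edges of $M$ with the
largest deficits. Their total deficit is at least $d$. Since $r\le K+1$ and
$\Delta\ge2$,
\[
 3r\mu\le(K+1)(\Delta-\sigma+2)\le3(K-2)\Delta+6-6\sigma\le3t' .
\]
Thus $V(M')$ has at most $c_l\mu-d$ vertices of type $l$, and at most $t'$
of each other type. Extend it to a set $G'\subseteq V'$ of profile
$t'c-d\ee_l$. Then $G'\setminus V(M')$ has profile at least
$(t'-\mu)p^{(l)}$. So $G'$ has a $t'$-matching of colour $l$, contrary to
the previous paragraph.
\end{proof}

\subsection{Completing a matching}

\begin{lemma}[Completion]\label{lem:complete}
Let $p=p^{(j)}$. There is no colour-$j$ matching $N$ with $|N|\le m-2D$
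such that, whenever $p_l>0$,
\begin{align}
 |A_l\setminus V(N)|&\ge p_l(m-|N|),\label{eq:room}\\
 |A_l\cap V(N)|&\le tc_l-2Dp_l .\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $N$ exists. Discard $V(N)$ and all types with $p_l=0$. By
Lemma~\ref{lem:layers}(ii), each $B_h$ now has profile at most $2p$. The
union of $R\cap U$ and the $B_h$ contained $R$, so by~\eqref{eq:small} it
still has profile at least $2\sigma p$. We can therefore extend the $B_h$,
using vertices of $R\cap U$, to disjoint sets of profile exactly $2p$. Each
of these is clean and splits into two edges of colour $j$.

The unused vertices of $A$ lie in the clean set $U$. By~\eqref{eq:room},
they have profile at least $(m-|N|-2\sigma)p$. They supply the remaining
edges of an $m$-matching of colour $j$, a contradiction.
\end{proof}

\subsection{Placing the exceptional vertices}
Let $\cT$ be the family of edges that have exactly one vertex in $Z$ and at
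most $c_l$ vertices in each $A_l$. Let $\cF$ be either $\cT$ or
$\binom Vr$. A set $W$ with $A_i\subseteq W\subseteq A_i\cup Z$ is
\emph{$\cF$-feasible} for colour $i$ if
\[
 |W\setminus V(M)|<c_i(m-|M|)
 \quad\text{for every colour-$i$ matching }M\subseteq\cF .
\]
Equivalently, relative to $W$, every such $M$ has total deficit at most
$s_i(W)=c_im-1-|W|$. Feasibility is preserved when a vertex of $Z$ is
deleted from $W$.

\begin{lemma}[Augmentation]\label{lem:augment}
Let $W$ be $\cF$-feasible for colour $i$, let $z\in Z\setminus W$, and
suppose that $W+z$ is not $\cF$-feasible. Then there is a matching
$M\subseteq\cF$ with $|M|\le s_i(W)$ such that $\chi(S+z)\ne i$ for every
kernel $S\subseteq A\setminus V(M)$.
\end{lemma}

\begin{proof}
Take a colour-$i$ matching $M\subseteq\cF$ with
\[
 |(W+z)\setminus V(M)|\ge c_i(m-|M|)>|W\setminus V(M)| .
\]
Then $z\notin V(M)$, and the total deficit of $M$ relative to $W$ is
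exactly $s_i(W)$. Delete the edges of nonpositive deficit. By feasibility
the total is unchanged, and now $|M|\le s_i(W)$. For a kernel $S$ avoiding
$V(M)$, the edge $S+z$ belongs to $\cT$ and has deficit one. If it had
colour $i$, adding it to $M$ would violate the feasibility of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
\emph{Step 1: a $\cT$-feasible partition.}
A matching $M\subseteq\cT$ has at most $D$ edges and uses at most $c_l|M|$
vertices of $A_l$. So it satisfies~\eqref{eq:small}. By
Lemma~\ref{lem:sizes},
\[
 |A_l\setminus V(M)|\ge c_l(m-|M|)-1-2D\ge(c_l-1)(m-|M|).
\]
Lemma~\ref{lem:complete} now shows that each $A_j$ is $\cT$-feasible for
colour $j$.

Choose disjoint $\cT$-feasible sets $W_i\supseteq A_i$ with maximal union.
Suppose that some $z\in Z$ is uncovered, and apply Lemma~\ref{lem:augment}
in every colour. The resulting matchings lie in $\cT$ and have at most
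$\sum_is_i(W_i)\le2D$ edges in total. They use at most $2Dc_l$ vertices of
$A_l$, while $|A_l|\ge tc_l$. So some kernel $S$ avoids all of them, and
$S+z$ has no colour. Hence the $W_i$ partition $V$.

\step{Step 2: treating one colour at a time.}
Suppose inductively that $W_i$ is $\binom Vr$-feasible for $i<j$ and
$\cT$-feasible for $i\ge j$. Move vertices of $W_j\cap Z$ to other parts,
one at a time, for as long as this property is preserved. We will show that
$W_j$ is then $\binom Vr$-feasible. After $j=q$, this
proves~\eqref{eq:uncovered} in every colour.

Write $s_i=s_i(W_i)$. These numbers are nonnegative and have sum $D$. No
$z\in W_j\cap Z$ can be moved, so Lemma~\ref{lem:augment} applies to it in
every colour $i\ne j$. We obtain a set $Y_z$ of at most $r(D-s_j)$ vertices
such that
\begin{equation}\label{eq:link}
 \chi(S+z)=j\quad\text{for every kernel }S\subseteq A\setminus Y_z .
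\end{equation}
Suppose that a colour-$j$ matching $M$ has total deficit greater than
$s_j$. Passing to a minimal such matching, we may assume that
$|M|\le s_j+1$ and that all its edges have positive deficit.

\step{Step 3: using the exceptional vertices.}
Put $p=p^{(j)}$. For each $z\in Z\setminus V(M)$ lying in a part $W_l$ with
$p_l>0$, choose $S_z\subseteq A\setminus V(M)$ of profile $p-\ee_l$. We
require these sets to be disjoint, and $S_z$ to avoid $Y_z$ when
$z\in W_j$.

A greedy choice succeeds. In a type $l$ with $c_l\ge2$, the set $V(M)$ and
the current $Y_z$ exclude at most $r\Delta$ vertices. All the $S_z$
together need at most $c_lD$, and $r\Delta+c_lD\le tc_l\le|A_l|$. A type
with $c_l=1$ is needed only when $l=j$ and $z\notin W_j$. In that case $M$
avoids $A_j$, and $|A_j|\ge t>D$.

Each edge $S_z+z$ belongs to $\cT$ and has profile $p$ with respect to
$W_1,\dots,W_q$. If it has colour $i\ne j$, its deficit is one. By
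$\cT$-feasibility, at most $\sum_{i\ne j}s_i=D-s_j$ of these edges have a
colour other than $j$. By~\eqref{eq:link}, none of those has $z\in W_j$.
Let $N$ consist of $M$ and all the edges $S_z+z$ of colour $j$. Then
$|N|\le2D+1\le m-2D$.

\step{Step 4: the final count.}
We check the conditions of Lemma~\ref{lem:complete}. The matching $N$
covers $W_j\cap Z$, and each added edge uses $c_j$ vertices of $W_j$. Hence
\[
 |A_j\setminus V(N)|=|W_j\setminus V(M)|-c_j(|N|-|M|)\ge c_j(m-|N|).
\]
Also $|A_j\cap V(N)|\le c_j(2D+1)\le(t-2D)c_j$. This verifies both
conditions for $l=j$.

Now let $l\ne j$ and $c_l\ge2$. The matching $N$ uses at most
$(c_l-1)|N|+(r-1)|M|$ vertices of $W_l$, and it misses at most $D-s_j$
vertices of $W_l\cap Z$. Since $s_l\le D-s_j$,
\begin{align*}
 |A_l\setminus V(N)|-(c_l-1)(m-|N|)
 &\ge m-1-s_l-(D-s_j)-(r-1)|M|\\
 &\ge m-1-2(D-s_j)-(r-1)(s_j+1)\\
 &\ge m-1-K\Delta\ge0 .
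\end{align*}
This is~\eqref{eq:room}. Finally,
\[
 |A_l\cap V(N)|+2Dp_l\le r\Delta+3(c_l-1)\Delta\le(K-2)c_l\Delta\le tc_l,
\]
because $(K-5)c_l+3\ge2K-7\ge K+1\ge r$. This is~\eqref{eq:small}. So $N$
contradicts Lemma~\ref{lem:complete}, and the induction is complete.
\end{proof}

\section{Sharpness and stability}\label{sec:sharp}

\subsection{Colourings without normal form}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
\emph{Step 1: the construction.}
Let $c=(1,2,r-1,1,\dots,1)\in\cC$. Partition $V$ with $|V_1|=m-1-D\ge1$ and
$|V_i|=c_im-1$ for $i\ge2$. The hypotheses give
\[
 m+D+1\le\min\{r(D+1),\,2m-1\}.
\]
So there is a $(D+1)$-matching $M_0$ in $V_2\cup V_3$ that covers exactly
$m+D+1$ vertices of $V_2$ and has at most one edge meeting both parts. Give
the edges of $M_0$ colour $1$. Give every other edge its largest eligible
colour.

No colour $i\ge2$ has an $m$-matching. An $m$-matching of colour $1$ would
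consist of $M_0$ and $m-1-D$ edges that each meet $V_1$ exactly once. These
edges are eligible for no other colour, so they have profile $p^{(1)}$, and
each uses one vertex of $V_2$. The matching would use $2m>|V_2|$ vertices
of $V_2$. Thus the colouring is $m$-free.

\step{Step 2: identifying a possible normal form.}
Suppose that $c'$ and $W_1,\dots,W_q$ give a normal form, and fix $i\ge2$.
Any set $G$ of profile $(m-1)p^{(i)}$, with respect to $V_1,\dots,V_q$,
splits into edges of profile $p^{(i)}$ outside $M_0$. Indeed, only the edge
of $M_0$ meeting both parts could have this profile. For $m\ge3$ it is
avoided by exchanging one vertex of $V_2$ with another edge. For $m=2$ it
has three vertices in $V_2$, so it has a different profile.

Hence $G$ spans an $(m-1)$-matching of colour $i$, and~\eqref{eq:uncovered}
gives $|W_i\setminus G|\le c_i'-1$. Put $w_l=|W_i\cap V_l|$ and
$\rho_l=|V_l|-(m-1)p^{(i)}_l$. Choosing $G$ to avoid as much of $W_i$ as
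possible, we get
\begin{equation}\label{eq:identify}
 \sum_l\min\{w_l,\rho_l\}\le c_i'-1 .
\end{equation}
Here $\rho_i=c_i-1$. For $l\ne i$ we have $\rho_l=|V_l|$ if $c_l=1$, and
$\rho_l=m+c_l-2$ otherwise.

We claim that $c_i'\le c_i$ implies $c_i'=c_i$ and $W_i\subseteq V_i$. If
$w_i\ge\rho_i$, this is immediate from~\eqref{eq:identify}. Suppose that
$w_i<\rho_i$. The normal form gives
$|W_i|\ge c_i'm-1-D>(c_i'-1)m$, so~\eqref{eq:identify} forces $w_l>\rho_l$
for some $l$. Then $l\ne i$ and $c_l\ge2$, whence
$c_i\ge c_i'\ge\rho_l+1\ge3$. Thus $i=3$, and $l=2$ is the only such index.
It follows that
\[
 |W_3|\le c_3'-1+|V_2|-\rho_2=c_3'+m-2\le(c_3'-1)m,
\]
a contradiction. This proves the claim.

So $c_i'\ge c_i$ for all $i\ge2$, and also $c_1'\ge1=c_1$. The two vectors
have the same sum, so $c'=c$. The claim now gives $W_1\supseteq V_1$.
Therefore $|W_1\setminus V(M_0)|\ge m-1-D=c_1(m-|M_0|)$, contrary
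to~\eqref{eq:uncovered}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nex}]
For extremal colourings, $D\le L-1$. If $m\le K(D+1)$, then
\[
 n\le LK(D+1)-q-D\le KL^2-L-q+1 .
\]
Theorem~\ref{thm:main}(a) therefore applies to all larger $n$. For $q\ge3$
and $r\ge9$, take $D=L-1$ and $m=(r-1)L$ in Theorem~\ref{thm:main}(b). This
gives an extremal colouring without normal form on exactly $KL^2-L-q+1$
vertices.
\end{proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $m=k+s+1$. Then $V$ is $m$-free, and its slack satisfies
$D+1\le L(s+1)$. If $m\le K(D+1)$, then
$n<Lm\le KL^2(s+1)\le4rL^2(s+1)$. In this case the stated bound exceeds
$\binom nr$, and there is nothing to prove.

Otherwise $\chi$ has normal form. The colour-$i$ edges of positive deficit
have matching number at most $s_i$. So all edges of positive deficit are
covered by at most $rD$ vertices. The capacities $c_i(k+1)-1$ have sum at
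least $n$, and $|W_i|$ exceeds its capacity by at most $c_is$. Moving at
most $Ls$ vertices therefore gives a partition within these capacities.
Give an eligible colour to every edge that meets a covering vertex or a
moved vertex. The result lies in $\cE(V)$, and the number of these vertices
is at most $rD+Ls\le L^2(s+1)$.

For the lower bound, start from a member of $\cE(V)$ with $c_1=1$. Choose
$T\supseteq V_1$ of size $k+s$, and give colour $1$ to every edge meeting
$T$. As $r(k+s)\le n$, the largest monochromatic matching now has size
$k+s$. To reach $\cE(V)$, we must recolour at least $s$ edges in every
$(k+s)$-matching whose edges each meet $T$ once. Averaging over these
matchings, we must recolour a proportion at least $s/(k+s)$ of the
$(k+s)\binom{n-k-s}{r-1}$ edges that meet $T$ once.
\end{proof}

\end{document}
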